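# Stable tessellations beyond STIT: the exact range of the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among stationary tessellations of finite surface intensity, only the STIT tessellations of Nagel and Weiss reproduce themselves under iteration. We remove the moment assumption. A stable tessellation of $\mathbb R^d$ then has an index $\alpha$, meaning that $n$-fold iteration shrinks it by the factor $n^{1/\alpha}$. We prove that the possible indices are exactly those with $d(d+1)^{-1-1/d}<\alpha\le1$. The STIT tessellations are the case $\alpha=1$, and every other index in this range is attained by a new isotropic and mixing tessellation. We also show that the stable tessellations are precisely the limits of rescaled iterations, and we determine their domains of attraction.

## 1. Introduction

The limit theory of an operation on random objects begins with its stable laws. For sums of random variables they are indexed by $\alpha\in(0,2]$, and the Gaussian law at the endpoint is the only one with finite variance. These laws and their domains of attraction account for all limits of normalized sums [4]. Parallel theories exist for unions of random sets [9] and for other commutative operations [3].

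This paper deals with the iteration of random tessellations, which is not commutative. To form the iteration $X\boxplus Y$, one subdivides each cell of $X$ by its own independent copy of $Y$. Nagel and Weiss [12, 13] proved that if $X$ is stationary with finite surface intensity, then its $n$-fold iteration, dilated by $n$, converges to a STIT tessellation. Hence no other tessellation of finite surface intensity is stable. STIT tessellations can be generated by splitting cells recursively with random hyperplanes. Schreiber and Thäle [15] used these dynamics to show that their cells have the same intensity measure as those of a Poisson hyperplane tessellation. Nagel and Biehler [11] showed that they are the only spatially consistent models in a wide class of binary cell divisions.

Finite surface intensity is the counterpart of finite variance, so these results cover the Gaussian case of the theory. To our knowledge, no other stable tessellation was known. Our purpose is to develop the theory without moment assumptions. The main result, Theorem 2, says that the equations
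$$n^{1/\alpha}\,(\underbrace{Y\boxplus\cdots\boxplus Y}_{n\text{ times}})\stackrel D=Y,\qquad n\ge2,$$
are solved by a stationary random tessellation of $\mathbb R^d$ if and only if
$$\alpha_d<\alpha\le 1,\qquad\text{where}\quad \alpha_d:=\frac{d}{(d+1)^{1+1/d}}. \tag{1}$$
Thus $\alpha_2=0.384\ldots$, $\alpha_3=0.472\ldots$, and $\alpha_d\to1$ as $d\to\infty$. The positive lower endpoint has no analogue for sums or unions. It also cannot be detected by comparing cell intensity measures with those of a Poisson model, because the corresponding Poisson models exist for all $\alpha\in(0,1)$.

We then show that every tessellation obtained as a limit of rescaled iterations is stable, and we describe the domains of attraction (Theorem 3). For STIT tessellations this replaces the moment assumption of [13] by a necessary and sufficient condition on line segments (Theorem 4). The new limits arise from familiar models. For example, a Poisson–Voronoi tessellation with a heavy-tailed random scale of index $\alpha<1$ has a limit under iteration exactly when $\alpha>d/4$.

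Both halves of (1) come down to one linear recursive inequality. If it has a suitable growing solution, cuts on doubly exponentially decreasing scales produce infinitely many cells in a bounded window. This resembles explosion in heavy-tailed branching processes [1]. If it has none, a finite family of products of intrinsic volumes prevents explosion. We treat the inequality by an argument from the oscillation theory of delay difference equations, where the constant $\alpha_d^d=d^d/(d+1)^{d+1}$ is classical [7]. The use of partitions of finite sets is borrowed from fragmentation theory [2], and that of matrix logarithms from the embedding problem for Markov chains [5].

Section 2 introduces the index and Section 3 the construction. Sections 4 and 5 contain the two estimates, which are combined in Section 6. Section 7 treats limits of iterations.

## 2. Stable tessellations and their index

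Throughout, $d\ge2$, $o$ is the origin and $B$ is the closed unit ball. A *tessellation* is a locally finite covering of $\mathbb R^d$ by convex polytopes, its cells, whose interiors are non-empty and disjoint. We identify it with the union of the cell boundaries. Convergence in distribution refers to the Fell topology on closed sets [14].

If $Y$ is stationary, a fixed point almost surely lies in the interior of a cell. The cell containing $o$ is the *zero cell* $Z$. The iteration of $X$ with $Y$ is
$$X\boxplus Y:=X\cup\bigcup_{c\in\operatorname{Cells}(X)}(Y_c\cap c),$$
where the $Y_c$ are copies of $Y$, independent of each other and of $X$. This operation preserves stationarity and is associative in distribution. We write $Y^{\boxplus n}$ for the $n$-fold iteration.

A stationary random tessellation $Y$ is *stable* if for every $n\ge2$ there is $a_n>0$ with $a_nY^{\boxplus n}\stackrel D=Y$. It is *semistable* if this holds for $n=2$.

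Let $\Lambda$ be a locally finite, translation-invariant measure on hyperplanes whose normal directions span $\mathbb R^d$. We denote the associated STIT tessellation by $Y(\Lambda)$. We use the following result [13, Theorem 3]: if $X$ is stationary and its surface intensity (mean boundary area per unit volume) is finite, then $nX^{\boxplus n}$ converges in distribution to some $Y(\Lambda)$.

For compact convex $K$ put $\Psi(K):=-\log\mathbb P(K\cap Y=\varnothing)$. This quantity is additive under iteration.

**Proposition 1.** *Let $Y$ be semistable. Then $a_2=2^{1/\alpha}$ for some $\alpha\in(0,1]$, called the index of $Y$. There are constants $\psi_\pm\in(0,\infty)$ such that*
$$\psi_-r^\alpha\le\Psi([o,re])\le\Psi(rB)\le\psi_+r^\alpha \tag{2}$$
*for all $r>0$ and all unit vectors $e$. If $Y$ is stable, then $a_n=n^{1/\alpha}$. Moreover, $\alpha=1$ if and only if $Y$ has finite surface intensity, and in this case $Y$ is a STIT tessellation.*

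*Proof.* The function $f(r):=\Psi(rB)$ is non-decreasing. It is positive by stationarity, and it is finite for small $r$. Since $\Psi(a_2K)=2\Psi(K)$, we have $a_2>1$, say $a_2=2^{1/\alpha}$, and the upper bound in (2) follows by monotonicity. Choose $R$ with $\mathbb P(\operatorname{diam}Z\ge R)\le1/2$. Then $\Psi([o,Re])\ge\log2$ for all $e$, and scaling gives the lower bound.

If $Y$ is stable, then $f(a_n^ir)=n^if(r)$ and $f(a_2^jr)=2^jf(r)$. So $n^i>2^j$ implies $a_n^i>a_2^j$, and likewise for the reverse inequality. Hence $a_n=n^{1/\alpha}$.

By monotone convergence, the simple point process $Y\cap\mathbb Re$ has intensity
$$\iota(e)=\lim_{j\to\infty}2^j\,\mathbb P\big(Y\cap[o,2^{-j}e]\ne\varnothing\big).$$
This intensity is positive, so (2) gives $\alpha\le1$. It also shows that $\iota(e)<\infty$ exactly when $\alpha=1$. The surface intensity lies between the maximum and the sum of the $\iota(e)$ over the coordinate directions. Finally, if $\alpha=1$, then $Y\stackrel D=2^jY^{\boxplus2^j}$ for all $j$, and the theorem of Nagel and Weiss identifies $Y$. ∎

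## 3. The Markovian construction

To obtain indices below one, we let a cell break into many pieces at once. Fix $\alpha\in(0,1)$ and $k\in\{1,\dots,d\}$. Let $T'$ be a stationary random tessellation of $\mathbb R^k$ for which the mean number of cells hitting a ball is finite. Let $\vartheta$ be an independent uniform rotation of $\mathbb R^d$. We call
$$T:=\vartheta(T'\times\mathbb R^{d-k})$$
a *seed of rank $k$*. A randomly placed stack of equidistant parallel hyperplanes is a seed of rank $1$. A Poisson–Voronoi tessellation of $\mathbb R^d$ is a seed of rank $d$.

Let $V_j$ denote the intrinsic volumes, with $V_0=1$ on non-empty sets and $V_j=0$ for $j>d$. By a *window* we mean a compact convex set with interior points. Campbell's theorem and the kinematic formula for cylinders [14, Section 6.3] give, for every window $K$ and every $g>0$,
$$\mathbb E\sum_{c\in\operatorname{Cells}(gT)}V_j(K\cap c)=V_j(K)+\sum_{l=1}^kC_{j,l}\,g^{-l}\,V_{j+l}(K). \tag{3}$$
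Here $C_{j,l}\in[0,\infty)$ is a multiple of the density of $V_{k-l}$ for the cells of $T'$.

As in the theory of union-stable sets, we mix over the scale and put
$$\nu:=\int_0^\infty\mathbb P(gT\in\cdot\,)\,\alpha g^{\alpha-1}\,\mathrm dg .$$
This measure is motion invariant, and dilation by $r$ maps it to $r^{-\alpha}\nu$. Let $[K]$ be the family of closed sets that meet the interior of $K$. If $gT$ divides $K$ into $N$ pieces, then (3) with $j=0$ gives
$$\mathbb P(gT\in[K])\le\mathbb EN-1\le C/g,\qquad g\ge1, \tag{4}$$
with $C$ bounded as $K$ ranges over the subsets of a fixed ball. Since $\alpha<1$, it follows that $\nu([K])<\infty$.

The construction in a window $W$ starts with the single cell $W$. A cell $K$ lives for an exponential time with parameter $\nu([K])$. It is then replaced by the finitely many pieces into which it is cut by a sample from $\nu(\cdot\cap[K])/\nu([K])$. The pieces evolve independently by the same rule. The construction *explodes by time $t$* if infinitely many cells are born by then.

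Let $Z^\nu$ be the intersection of the zero cells of all atoms of a Poisson process with intensity measure $\nu$. It contains a neighbourhood of $o$. It is also bounded: there are infinitely many atoms, and their zero cells lie in slabs with independent uniform normals.

**Proposition 2.** *Suppose that for some window $W$ and some $t_0>0$ there is almost surely no explosion by time $t_0$. Then there is no explosion in any window at any time. The states at time $1$ are the restrictions of a stationary and isotropic tessellation $Y(\nu)$, which is stable of index $\alpha$ and whose zero cell is distributed as $Z^\nu$.*

*Proof.* Equivalently, each cell $c$ carries an independent Poisson process of intensity $\mathrm dt\otimes\nu$ and is divided by its first atom in $[c]$. For a window $K\subset W$, the piece $c\cap K$ changes only when an atom in $[c\cap K]$ arrives. Hence the trace on $K$ of the construction in $W$ is the construction in $K$.

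In particular, no subwindow of $W$ explodes by time $t_0$. The Markov property at the times $t_0,2t_0,\dots$ then excludes explosion in $W$ altogether. By scaling, translation and restriction, the same holds in every window.

The states at time $t$ are therefore consistent and define a motion-invariant, locally finite division $Y(t\nu)$ of $\mathbb R^d$ into convex cells. Following the cell that contains $o$ shows that the zero cell is distributed as $Z^{t\nu}$. By stationarity all cells are bounded, so $Y(t\nu)$ is a tessellation. The Markov property and the scaling of $\nu$ give
$$Y(s\nu)\boxplus Y(t\nu)\stackrel D=Y((s+t)\nu),\qquad rY(t\nu)\stackrel D=Y(r^{-\alpha}t\nu),$$
and stability follows. ∎

## 4. A lower bound for the index

For $k\in\{1,\dots,d\}$ write $d=qk+m$ with $0\le m<k$, and put
$$\varphi(\beta):=\beta\big(k-(k-m)\beta^q-m\beta^{q+1}\big),\qquad\alpha_{d,k}:=\max_{0\le\beta\le1}\varphi(\beta).$$
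For $k=1$ and $k=d$ we have $\varphi(\beta)=\beta(1-\beta^d)$ and $\varphi(\beta)=d\beta(1-\beta)$, respectively. Hence
$$\alpha_{d,1}=\alpha_d,\qquad\alpha_{d,d}=d/4 .$$
For a sequence $S_n=y_1+\dots+y_n$ and $n>q$, define
$$D_n(S):=kS_n-(k-m)S_{n-q}-mS_{n-q-1}=k(y_n+\dots+y_{n-q+1})+my_{n-q}.$$
The linear form $D_n$ maps the sequence $(\lambda^j)_j$ to $\lambda^{n+1}\varphi(1/\lambda)$.

The role of $D_n$ can be explained informally. The part of a window that has been cut in $k$ directions at each of the scales $e^{-y_1},\dots,e^{-y_n}$ has volume about $e^{-\alpha S_n}$. Its cells have volume about $e^{-D_n(S)}$. They are numerous enough for one of them to be cut at scale $e^{-y_{n+1}}$ when $D_n(S)\ge\alpha S_{n+1}$.

To make this precise, we say that a random convex body $Z$ satisfies condition $(\mathrm C_k)$ with exponent $\alpha$ if there is $\delta\in(0,1)$ with the following property.

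> For all unit vectors $v_1,\dots,v_{d-1}$ and all $g\in(0,\delta]$, with probability at least $\delta g^\alpha$ the body $Z$ lies in the intersection of $k$ slabs of width $g$ whose unit normals $v_d,\dots,v_{d+k-1}$ satisfy
> $$\operatorname{dist}\big(v_l,\operatorname{span}(v_{l-d+1},\dots,v_{l-1})\big)\ge\delta,\qquad d\le l\le d+k-1 .$$

**Proposition 3.** *If $Y$ is semistable of index $\alpha$ and its zero cell satisfies $(\mathrm C_k)$ with exponent $\alpha$, then $\alpha>\alpha_{d,k}$.*

*Proof.* Assume that $\alpha\le\alpha_{d,k}$. Choose $\lambda>1$ with $\varphi(1/\lambda)=\alpha_{d,k}$. Since $\varphi(1)=0$, there is $\mu\in(1,\lambda)$ with $\varphi(1/\mu)<\alpha$. Put
$$S_n:=A(\lambda^n-\mu^n),\qquad g_n:=e^{-(S_n-S_{n-1})},$$
where $A$ is so large that $g_n\le\delta$ for all $n\ge1$. Then
$$D_n(S)-\alpha S_{n+1}\ge A\big(\alpha-\varphi(1/\mu)\big)\mu^{n+1},\qquad n>q. \tag{5}$$

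Write $Y_t:=t^{-1/\alpha}Y$. By semistability,
$$Y\stackrel D=Y_{1/2}\boxplus Y_{1/4}\boxplus\dots\boxplus Y_{2^{-n}}\boxplus Y_{2^{-n}}. \tag{6}$$
Start with $W=[0,1]^d$, and at stage $n$ nest copies of $Y_{2^{-n}}$ in all cells.

We mark some of the cells and attach a list of unit vectors to each marked cell. At stage $0$ we mark $W$ and give it an arbitrary list of $d-1$ vectors. Let $K$ be marked at stage $n-1$, and let $c$ be a cell of the tessellation nested in $K$. We mark $K\cap c$ if $c$ has the property in $(\mathrm C_k)$ for the width $g_n$ and the last $d-1$ vectors of the list of $K$. Its list is that of $K$ followed by the $k$ new normals, chosen measurably. By stationarity and scaling, each point of $K$ falls into a marked cell with probability at least $\delta2^{-n}g_n^\alpha$.

For $n>q$, the last $d$ vectors in the list of a marked cell have determinant at least $\delta^d$ in absolute value. The cell lies in the corresponding $d$ slabs, so its volume is at most
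$$\omega_n:=\delta^{-d}e^{-D_n(S)} .$$
Let $U_n$ be the total volume of the marked cells at stage $n$, and put
$$u_n:=\prod_{j=1}^n\tfrac12\delta\,2^{-j}g_j^\alpha .$$

Condition on the first $n$ stages and suppose that $U_n\ge u_n$. Then $U_{n+1}$ is a sum of independent contributions, one from each marked cell, and its mean is at least $2u_{n+1}$. Since $U_{n+1}\le1$, the event $\{U_{n+1}\ge u_{n+1}\}$ has conditional probability at least $u_{n+1}$. If $n>q$, each contribution lies in $[0,\omega_n]$, so the variance of $U_{n+1}$ is at most $\omega_n$ times its mean. By Chebyshev's inequality, the same event then has conditional probability at least $1-2\omega_n/u_{n+1}$.

Now
$$\log(u_{n+1}/\omega_n)=D_n(S)-\alpha S_{n+1}-O(n^2),$$
and (5) shows that $\sum_n\omega_n/u_{n+1}<\infty$. Hence, with some probability $p>0$, we have $U_n\ge u_n$ for all $n$. On this event, stage $n$ has at least $u_n/\omega_n$ cells, and $u_n/\omega_n\to\infty$. By (6), for every $n>q$ the tessellation $Y$ has at least $u_n/\omega_n$ cells in $W$ with probability at least $p$. This contradicts local finiteness. ∎

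**Proposition 4.** *(a) The zero cell of every semistable tessellation of index $\alpha<1$ satisfies $(\mathrm C_1)$ with exponent $\alpha$.*

*(b) For a seed of rank $k$, the body $Z^\nu$ satisfies $(\mathrm C_k)$ with exponent $\alpha$.*

*Proof.* (a) Let $e$ be a unit vector orthogonal to $v_1,\dots,v_{d-1}$, and let $\ell$ be the length of a longest chord of $Z$ parallel to $e$. By (2),
$$\mathbb P(\ell\le z)\le\mathbb P(Y\cap zB\ne\varnothing)\le\psi_+z^\alpha,\qquad z>0. \tag{7}$$
We first prove a matching lower bound. For measurable $F\ge0$, stationarity gives
$$\int\mathbb E\,\frac{\mathbf 1[x\in Z]\,F(Z-x)}{V_d(Z)}\,\mathrm dx=\int\mathbb E\,\frac{\mathbf 1[-x\in Z]\,F(Z)}{V_d(Z)}\,\mathrm dx=\mathbb EF(Z).$$
Thus the origin may be replaced by a uniform point of $Z$.

The points $x\in Z$ with $x+re\notin Z$ have volume at most $rV_{d-1}(Z|e^\perp)$, where $Z|e^\perp$ is the orthogonal projection. Steiner symmetrization shows that $V_d(Z)\ge\ell\,V_{d-1}(Z|e^\perp)/d$. Therefore
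$$\mathbb P(re\notin Z)\le\mathbb E\min(1,dr/\ell).$$
Take $r=\eta g$ with $\eta\in(0,1)$. For small $g$, (2) and (7) yield
$$\tfrac12\psi_-(\eta g)^\alpha\le\mathbb P(\ell\le g)+d\eta g\int_g^\infty\frac{\psi_+z^\alpha}{z^2}\,\mathrm dz=\mathbb P(\ell\le g)+\frac{d\psi_+\eta}{1-\alpha}\,g^\alpha .$$
Since $\alpha<1$, a small fixed $\eta$ gives $\mathbb P(\ell\le g)\ge2c\,g^\alpha$, with $c>0$ independent of $e$.

Choose $\rho>0$ with $\psi_+\rho^\alpha\le c$. Then, with probability at least $cg^\alpha$, both $\ell\le g$ and $\rho gB\subset Z$. The point $\ell e$ lies on the boundary of the difference body $Z-Z$. Let $v_d$ be an outer unit normal there. The width of $Z$ in direction $v_d$ equals $\ell\langle e,v_d\rangle$. On the above event this width is at most $g$ and at least $2\rho g$. Hence $\langle e,v_d\rangle\ge2\rho$, which proves $(\mathrm C_1)$.

(b) Choose $R$ such that the zero cell of $T'$ has diameter at most $R$ with probability at least $1/2$. Put $v_{d+i-1}:=\vartheta e_i$ for $1\le i\le k$, where $e_1,\dots,e_d$ is the standard basis.

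Given $\vartheta e_1,\dots,\vartheta e_{i-1}$, the vector $\vartheta e_i$ is, up to sign, uniform on the unit sphere of their orthogonal complement. This complement contains a unit vector orthogonal to all $d-1$ predecessors of $v_{d+i-1}$. So for small $\delta$, the distance conditions in $(\mathrm C_k)$ hold with probability at least $1/2$, whatever $v_1,\dots,v_{d-1}$ are.

The atoms of scale at most $g/R$ have total intensity $(g/R)^\alpha$. Hence, with probability at least $1-\exp(-(g/R)^\alpha/4)$, one of them confines $Z^\nu$ to $k$ slabs of the required kind. ∎

## 5. Control of explosions

We return to the construction of Section 3. The expected number of pieces created in a single division is infinite, so first moments cannot be used directly. For a function $f\ge0$ on the windows contained in $B$, define
$$(\mathcal Tf)(K):=\int_{[K]}\min\Big(1,\sum_{c}f(c)\Big)\,\nu(\mathrm d\tau),$$
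where $c$ runs over the pieces into which $\tau$ cuts $K$. The operator $\mathcal T$ is monotone and subadditive.

Put $w_j:=V_j/V_{j-1}$. The intrinsic volumes form a log-concave sequence [10], so $w_1\ge\dots\ge w_d$. Let $\Delta$ be the set of vectors $b$ with $1\ge b_1\ge\dots\ge b_d\ge0$. We use the conventions $b_j=1$ for $j\le0$ and $b_{d+1}=0$. Define
$$M_b:=\prod_{j=1}^dw_j^{b_j}=\prod_{j=0}^dV_j^{\,b_j-b_{j+1}} .$$
The exponents in the last product are non-negative and sum to one. In particular, $M_b$ is monotone under inclusion.

For $0\le i\le d$ put
$$b^{[i]}:=(b_{1-k},\dots,b_{i-k},b_{i+1},\dots,b_d)\in\Delta,\qquad s_i(b):=|b^{[i]}|-|b|\ge0,$$
where $|\cdot|$ denotes the sum of the coordinates. Fix $\gamma\in(0,\alpha)$. For every $i$ with $s_i(b)>\gamma$, we call
$$b^{(i)}:=\frac{\gamma}{s_i(b)}\,b^{[i]}\in\Delta$$
a *child* of $b$.

**Proposition 5.** *There is $C<\infty$ such that, for all $b\in\Delta$ and $\varepsilon\ge0$,*
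$$\mathcal T(\varepsilon M_b)\le C\Big(\varepsilon M_b+\sum_{i:\,s_i(b)>\gamma}\varepsilon^{\gamma/s_i(b)}M_{b^{(i)}}\Big)$$
*on the windows contained in $B$.*

*Proof.* Fix a window $K\subset B$ and consider the pieces $c$ produced by $gT$.

For $g\ge1$, we use monotonicity of $M_b$, the inequality $N\mathbf 1[N\ge2]\le2(N-1)$, and (4). They show that these scales contribute at most
$$C\varepsilon M_b(K)\int_1^\infty g^{\alpha-2}\,\mathrm dg\le C'\varepsilon M_b(K).$$

Let $g<1$, and let $i$ be the number of indices $l$ with $w_l=w_l(K)>g$. By (3) and the ordering of the $w_l$,
$$\mathbb E\sum_cV_j(c)\le C\,V_j(K)\prod_{l=j+1}^{\min(j+k,\,i)}\frac{w_l}{g}.$$
Apply Hölder's inequality to the sum and the expectation together. This gives
$$\mathbb E\sum_cM_b(c)\le\prod_{j=0}^d\Big(\mathbb E\sum_cV_j(c)\Big)^{b_j-b_{j+1}}\le C\,M_b(K)\prod_{l=1}^i\Big(\frac{w_l}{g}\Big)^{b_{l-k}-b_l}=C\,g^{-s}M_{b^{[i]}}(K),$$
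where $s=s_i(b)$.

Since $b^{[i]}\ge b$ coordinatewise and $w_l\le V_1(B)$, we have $M_{b^{[i]}}\le CM_b$. So if $s\le\gamma$, then
$$\mathbb E\min\Big(1,\varepsilon\sum_cM_b(c)\Big)\le C\,g^{-\gamma}\,\varepsilon M_b(K).$$
If $s>\gamma$, Jensen's inequality and $\min(1,x)\le x^{\gamma/s}$ bound the same expectation by
$$C\,g^{-\gamma}\,\varepsilon^{\gamma/s}M_{b^{(i)}}(K).$$
As $\int_0^1g^{\alpha-1-\gamma}\,\mathrm dg<\infty$, the assertion follows. ∎

**Proposition 6.** *If $\gamma>\alpha_{d,k}$, then the tree of descendants of $0\in\Delta$ is finite.*

*Proof.* Every vertex has at most $d$ children. If the tree is infinite, it therefore contains an infinite path $b(0)=0,b(1),b(2),\dots$. Write $b(n+1)=(\gamma/\sigma_n)\,b(n)^{[i_n]}$, where $\sigma_n=s_{i_n}(b(n))>\gamma$. Define an increasing sequence by $y_0:=1$ and $y_{n+1}:=y_n\sigma_n/\gamma$. Then
$$y_{n+1}b(n+1)=y_n\,b(n)^{[i_n]} .$$

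This identity has two consequences. First, the coordinate sum of $y_{n+1}b(n+1)$ exceeds that of $y_nb(n)$ by $y_n\sigma_n=\gamma y_{n+1}$. It therefore equals $\gamma S_{n+1}$, where $S_n:=y_1+\dots+y_n$.

Second, $y_{n+1}b(n+1)$ arises from $y_nb(n)$ by inserting at most $k$ entries equal to $y_n$ and deleting equally many old entries. So its non-zero entries are among $y_0,\dots,y_n$, each of which occurs at most $k$ times. Since the $y_n$ increase, we conclude that
$$\gamma S_{n+1}\le D_n(S),\qquad n>q. \tag{8}$$

In particular, $L:=\limsup S_{n+1}/S_n$ lies in $[1,k/\gamma]$. Moreover, $\liminf S_{n-j}/S_n\ge L^{-j}$ for every $j$. Dividing (8) by $S_n$ gives
$$\gamma L\le k-(k-m)L^{-q}-mL^{-q-1}.$$
Thus $\gamma\le\varphi(1/L)\le\alpha_{d,k}$, a contradiction. ∎

## 6. The range of the index

We first determine exactly when the construction produces a tessellation.

**Theorem 1.** *Let $T$ be a seed of rank $k$ and let $\alpha\in(0,1)$. If $\alpha>\alpha_{d,k}$, the construction almost surely never explodes, and it yields a stable tessellation $Y(\nu)$ of index $\alpha$. If $\alpha\le\alpha_{d,k}$, it explodes with positive probability in every window by every positive time.*

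*Proof.* The second statement follows from Propositions 2, 3 and 4(b).

For the first, fix $\gamma\in(\alpha_{d,k},\alpha)$. Let $C$ be the constant of Proposition 5 and put $t:=1/(2C)$. For a window $K\subset B$, let $h_n(K)$ be the probability that the construction in $K$ produces a cell of generation $n$ by time $t$. Then $h_0=1=M_0$, and conditioning on the first division gives
$$h_{n+1}\le t\,\mathcal Th_n .$$

Let $v$ run over the vertices of the finite tree from Proposition 6, and let $b(v)$ be the vector at $v$. Proposition 5 and the subadditivity of $\mathcal T$ show by induction that
$$h_n\le\sum_v\varepsilon_n(v)M_{b(v)} .$$
Here $\varepsilon_n(v)=2^{-n}$ at the root. At any other vertex $v$, with parent $v^-$,
$$\varepsilon_0(v)=0,\qquad\varepsilon_{n+1}(v)=\tfrac12\big(\varepsilon_n(v)+\varepsilon_n(v^-)^{\theta(v)}\big),$$
where $\theta(v)\in(0,1)$ is the exponent $\gamma/s_i$ belonging to the edge from $v^-$ to $v$.

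Induction on the depth of $v$ gives $\varepsilon_n(v)\to0$ for every $v$. Since the tree is finite, $h_n(B)\to0$. Each cell has finitely many children, so explosion by time $t$ would require cells of all generations. Hence it has probability zero, and Proposition 2 completes the proof. ∎

We can now prove the main result. Its first part makes no assumption on how the tessellation is generated.

**Theorem 2.** *Let $\alpha_d=d(d+1)^{-1-1/d}$.*

*(a) Every stable or semistable tessellation of $\mathbb R^d$ has index $\alpha\in(\alpha_d,1]$. The index equals $1$ if and only if it is a STIT tessellation.*

*(b) For every $\alpha\in(\alpha_d,1]$ there is an isotropic stable tessellation of $\mathbb R^d$ with index $\alpha$.*

*In particular, the equation $a(Y\boxplus Y)\stackrel D=Y$ is solved by a stationary random tessellation if and only if $2\le a<2^{1/\alpha_d}$.*

*Proof.* Part (a) follows from Propositions 1, 3 and 4(a), since $\alpha_{d,1}=\alpha_d<1$. For (b), take an isotropic STIT tessellation if $\alpha=1$. Otherwise apply Theorem 1 to a seed of rank $1$. ∎

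The new tessellations are not merely random rescalings of ergodic ones. The next statement is known for STIT tessellations [6, 8].

**Corollary 1.** *Every semistable tessellation is mixing, and hence ergodic.*

*Proof.* Let $t=2^{-j}$ and $Y_t=t^{-1/\alpha}Y$. Then $Y\stackrel D=Y_t\boxplus Y'$, where $Y'=Y_t^{\boxplus(2^j-1)}$. Suppose that $Y_t$ misses the balls $RB$ and $RB+x$ but hits $[o,x]$. Then the traces of $Y$ on the two balls come from independent copies of $Y'$. Also, the trace of $Y$ on one ball agrees with that of a copy of $Y'$ unless $Y_t$ hits the ball.

By (2), the total variation distance between the joint law of the two traces and the product of their laws is therefore at most
$$4t\psi_+R^\alpha+\exp(-t\psi_-|x|^\alpha).$$
Let $|x|\to\infty$ and then $t\to0$. ∎

The comparison with Poisson hyperplanes in [15, Theorem 1] extends as follows. Let $\operatorname{PT}(\nu)$ be the union of the atoms of a Poisson process with intensity measure $\nu$. Only finitely many atoms hit a given window, and the zero cell is $Z^\nu$. So $\operatorname{PT}(\nu)$ is a stationary tessellation for every $\alpha\in(0,1)$.

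**Corollary 2.** *For $\alpha_{d,k}<\alpha<1$, the cells of $Y(\nu)$ and of $\operatorname{PT}(\nu)$ have the same intensity measure.*

*Proof.* For every stationary tessellation and every measurable $f\ge0$,
$$\mathbb E\sum_cf(c)=\int\mathbb E\,\frac{f(Z+x)}{V_d(Z)}\,\mathrm dx .$$
The two zero cells have the same distribution by Proposition 2. ∎

**Remark 1.** The model $\operatorname{PT}(\nu)$ exists on both sides of $\alpha_{d,k}$. The threshold is therefore an effect of the independence between the divisions of different cells.

**Remark 2.** For the stack of hyperplanes at unit distance, a direct integration gives
$$\mathbb P(K\cap Y(\nu)=\varnothing)=\exp\Big(-\frac1{1-\alpha}\,\mathbb E\,\operatorname{width}(K,u)^\alpha\Big),$$
where $K$ is compact and convex and $u$ is a uniform unit vector.

## 7. Limits of iterations

For a finite or countable set $F\subset\mathbb R^d$, let $\Pi_F(X)$ be the partition of $F$ induced by the cells of a stationary tessellation $X$. A partition is *non-trivial* if it has at least two blocks.

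**Proposition 7.** *Let $X_n$ and $Y$ be stationary random tessellations. Then $X_n\to Y$ in distribution if and only if $\Pi_F(X_n)\to\Pi_F(Y)$ in distribution for every finite $F$.*

*Proof.* Let $E$ be a countable dense set, which may be chosen to contain any given $F$. Almost surely none of the tessellations meets $E$, and each is a measurable function of its partition of $E$. By Skorokhod's representation theorem it suffices to treat deterministic tessellations that miss $E$.

Suppose that the partitions converge. An open ball hitting $Y$ contains two points of $E$ in different cells, so it eventually hits $X_n$. A compact set missing $Y$ is covered by the interiors of finitely many simplices with vertices in $E$, each lying in one cell of $Y$. So it eventually misses $X_n$. This is Fell convergence.

Conversely, suppose that $X_n\to Y$ and let $x,x'\in E$. If they lie in one cell of $Y$, then $[x,x']$ eventually misses $X_n$. If they do not, choose small balls around them that miss $Y$, and hence eventually miss $X_n$. The open convex hull of these balls hits $Y$, so it eventually hits $X_n$. By convexity of the cells, $X_n$ then separates $x$ from $x'$. ∎

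For a finite set $F$, let $Q_X$ be the stochastic matrix on the partitions of $F$ that divides each block by an independent copy of $X$. It is triangular with respect to refinement, and $Q_{X\boxplus X'}=Q_XQ_{X'}$.

**Theorem 3.** *Let $X$ be a stationary random tessellation and let $a_n>0$.*

*(a) If $a_nX^{\boxplus n}$ converges in distribution to a random tessellation $Y$, then $Y$ is stable. Its index $\alpha$ lies in $(\alpha_d,1]$, and $a_{jn}/a_n\to j^{1/\alpha}$ for every $j\ge2$.*

*(b) If $Y$ is stable of index $\alpha$, then the rates*
$$\kappa_Y(F,\pi):=\lim_{n\to\infty}n\,\mathbb P\big(\Pi_F(n^{1/\alpha}Y)=\pi\big)$$
*exist for all finite $F$ and non-trivial $\pi$, and they determine the law of $Y$. Moreover, $a_nX^{\boxplus n}\to Y$ in distribution if and only if, for all such $F$ and $\pi$,*
$$n\,\mathbb P\big(\Pi_F(a_nX)=\pi\big)\longrightarrow\kappa_Y(F,\pi).$$

*Proof.* (a) Put $X_n:=a_nX^{\boxplus n}$ and $\rho_n:=a_{jn}/a_n$. The limit $Y$ is stationary. Proposition 7 and the multiplicativity of $Q$ give $X_n^{\boxplus j}\to Y^{\boxplus j}$. Also $\rho_nX_n^{\boxplus j}\stackrel D=X_{jn}\to Y$.

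If $\rho_n\to0$ along a subsequence, then any two given points would almost surely be separated by $Y$. If $\rho_n\to\infty$, they would almost surely not be separated. Both are impossible for a tessellation. Every limit point $\rho\in(0,\infty)$ satisfies $\rho Y^{\boxplus j}\stackrel D=Y$. Now apply Proposition 1 and Theorem 2.

(b) Fix $F$ and put $Q_n:=Q_{a_nX}$. If $n(Q_n-I)\to L$, then $Q_n^n\to e^L$.

Conversely, suppose that $Q_n^n\to Q_Y$. The diagonal entries of $Q_Y$ are positive by (2), so those of $Q_n$ are $1-O(1/n)$. As $Q_n$ is stochastic, the sequence $n(Q_n-I)$ is bounded. Each limit point $L$ is real and triangular and satisfies $e^L=Q_Y$. The exponential is injective on matrices with real spectrum, so $L$ is unique and $n(Q_n-I)\to L$.

Finally, convergence of $n(Q_n-I)$ is equivalent to convergence of $n\mathbb P(\Pi_{F'}(a_nX)=\pi)$ for all $F'\subset F$ and all non-trivial partitions $\pi$ of $F'$. These limits are the entries of $L$ that correspond to the division of a single block, and they determine $L$. Taking $X=Y$ and $a_n=n^{1/\alpha}$ shows that the rates exist. The remaining claims follow from Proposition 7. ∎

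In the Markovian construction, the probability of at least two divisions in a window before time $t$ is $o(t)$, by dominated convergence. The same is true for the construction of STIT tessellations. Hence
$$\kappa_{Y(\nu)}(F,\pi)=\nu(\Pi_F=\pi),\qquad\kappa_{Y(\Lambda)}(F,\pi)=\Lambda(\{H:H\text{ induces }\pi\}). \tag{9}$$
For STIT limits it is enough to check pairs of points. Let $\psi_\Lambda(x)$ denote the $\Lambda$-measure of the hyperplanes hitting $[o,x]$.

**Theorem 4.** *For a stationary random tessellation $X$, we have $a_nX^{\boxplus n}\to Y(\Lambda)$ in distribution if and only if*
$$n\,\mathbb P\big(a_nX\cap[o,x]\neq\varnothing\big)\longrightarrow\psi_\Lambda(x)\qquad\text{for all }x\in\mathbb R^d .$$

*Proof.* Necessity follows from Theorem 3 and (9).

For sufficiency, fix a finite $F$ and let $E$ be the rational linear span of $F\cup\mathbb Z^d$. Consider the measures $n\mathbb P(\Pi_E(a_nX)\in\cdot\,)$ on the non-trivial partitions of $E$. They are uniformly bounded on each of the compact open sets on which a given finite subset is divided. Let $\kappa$ be a vague subsequential limit. The partitions separating $x$ from $y$ have $\kappa$-measure $\psi_\Lambda(y-x)$. Consequently, $\kappa$-almost every partition has three properties.

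1. Each block contains all points of $E$ in its convex hull. This holds already before passing to the limit.
2. Each point lies in the interior of the convex hull of its block. Indeed, the measure of the partitions separating it from some vertex of a surrounding simplex tends to zero as the simplex shrinks.
3. No three collinear points lie in three different blocks. Indeed, for $y\in[x,z]$ this event has measure $\psi_\Lambda(y-x)+\psi_\Lambda(z-y)-\psi_\Lambda(z-x)=0$.

By 1 and 2, the convex hulls of the blocks are disjoint open convex sets that cover $E$. Let $A^-$ and $A^+$ be two of them, lying in the open half-spaces $H^-$ and $H^+$ of a hyperplane $H$. By 3, the open set $O:=\operatorname{conv}(A^-\cup A^+)$ meets no third hull. Hence $A^\pm=O\cap H^\pm$.

Suppose that there is a third hull, and pick in it a point $z\in E\setminus H$, say $z\in H^+$. If $x\in A^-\cap E$ is close enough to a given point of $O\cap H$, then the segment $[x,z]$ contains a point of $A^+\cap E$. This contradicts 3. So there are exactly two hulls, and they are complementary open half-spaces.

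Thus $\kappa$ is induced by a locally finite measure $\Lambda'$ on hyperplanes. This measure is invariant under translations by $E$, and hence under all translations. Since $\psi_{\Lambda'}=\psi_\Lambda$ on $E$, injectivity of the cosine transform on even measures [14, Section 14.3] gives $\Lambda'=\Lambda$. All subsequential limits therefore agree with (9) on $F$, and Theorem 3 applies. ∎

As an application, we iterate a standard tessellation with a random scale.

**Corollary 3.** *Let $T$ be a stationary and isotropic tessellation of $\mathbb R^d$ for which the mean number of cells hitting a ball is finite. Let $G>0$ be independent of $T$, with $\mathbb P(G\le g)\sim g^\alpha$ as $g\downarrow0$, and put $X:=GT$.*

*(a) If $\alpha=1$, then $(n\log n)X^{\boxplus n}$ converges to an isotropic STIT tessellation.*

*(b) If $d/4<\alpha<1$, then $n^{1/\alpha}X^{\boxplus n}$ converges to the stable tessellation $Y(\nu)$ with seed $T$.*

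*(c) If $0<\alpha<1$ and $\alpha\le d/4$, then no sequence $a_nX^{\boxplus n}$ converges to a random tessellation.*

*Proof.* (a) As $r\downarrow0$, we have $\mathbb P(T\cap[o,re]\ne\varnothing)\sim\iota r$ for some $\iota\in(0,\infty)$. Averaging over $G$ gives
$$\mathbb P(X\cap[o,re]\ne\varnothing)\sim\iota\,r\log(1/r).$$
Theorem 4 now applies with $a_n=n\log n$.

Now let $\alpha<1$. For non-trivial $\pi$, the function $g\mapsto\mathbb P(\Pi_F(gT)=\pi)$ is continuous, and it is at most $\min(1,C/g)$ by (4). The functions $g\mapsto a^\alpha\mathbb P(aG\le g)$ are at most $Cg^\alpha$ and converge to $g^\alpha$ as $a\to\infty$. Therefore
$$a^\alpha\,\mathbb P\big(\Pi_F(aX)=\pi\big)\longrightarrow\nu(\Pi_F=\pi),\qquad a\to\infty. \tag{10}$$
Since $T$ is a seed of rank $d$, part (b) follows from Theorems 1 and 3 and from (9).

For (c), suppose that $a_nX^{\boxplus n}\to Y$. Apply Theorem 3 and (10) to a two-point set. This shows that $a_n\sim cn^{1/\alpha}$ for some $c>0$, and after a dilation we may assume $c=1$. Then $Y$ is stable of index $\alpha$, with rates $\nu(\Pi_F=\pi)$. For finite $F\ni o$, its zero cell therefore satisfies
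$$\mathbb P(F\subset Z)=\exp\big(-\nu(\Pi_F\text{ is non-trivial})\big)=\mathbb P(F\subset Z^\nu).$$
These probabilities determine the law of a random convex body, so $Z\stackrel D=Z^\nu$. Propositions 3 and 4(b) give $\alpha>\alpha_{d,d}=d/4$, a contradiction. ∎

**Remark 3.** Case (b) occurs only in dimensions $2$ and $3$, whereas seeds of rank $1$ produce stable tessellations with $\alpha<1$ in every dimension.

**Remark 4.** Theorem 2 determines all possible indices, and Theorem 1 decides local finiteness for every seed of Section 3. We do not have an explicit criterion that decides local finiteness for an arbitrary homogeneous system of rates.
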